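\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\xr}{\xrightarrow}

\begin{document}

\title{Homotopy automorphisms of line bundles\\ and fiberwise classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a ring spectrum $E$ and an $E$-line bundle $\ce$ over a manifold $M$, Cohen and Jones identified the homotopy automorphisms of $\ce$ with the loops on $Map(M,BGL_1(E))$ based at the classifying map. We give a short, direct proof. The bundle $\ce$ and the trivial bundle are the two objects of a fiberwise category, and the theorem follows by computing its fiberwise classifying space at one object and looping at the other. The proof does not use the classification of module bundles, the straightening equivalence, or the theorem of Gottlieb and Atiyah--Bott on gauge groups. We also deduce the homotopy type of the units of the string topology spectrum.
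\end{abstract}

\tableofcontents

\section*{Introduction}

Let $E$ be a ring spectrum, and let $\ce\to M$ be an $E$-line bundle, that is, a parameterized $E$-module whose fibers are equivalent to $E$. The endomorphisms of the fibers form a parameterized ring spectrum over $M$. Its sections form a ring spectrum $End(\ce)$, and the monoid of homotopy automorphisms of $\ce$ is
$$hAut(\ce)=GL_1(End(\ce)).$$
Write $Map_\ce(M,BGL_1(E))$ for the path component of the classifying map of $\ce$. Our purpose is to give a simple proof of the following theorem of Cohen and Jones \cite[Theorem 3]{CJ}.

\begin{theorem}\label{main}
For every $E$-line bundle $\ce\to M$ there is a weak equivalence
$$BhAut(\ce)\xr{\simeq} Map_\ce(M,BGL_1(E)),$$
and therefore an equivalence of group-like $A_\infty$-spaces
$$hAut(\ce)\xr{\simeq}\Omega Map_\ce(M,BGL_1(E)).$$
The same is true over any base, and for bundles whose fibers are equivalent to any given $E$-module $F$, with $hAut(F)$ in place of $GL_1(E)$.
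\end{theorem}

The prototype is the equivalence $B\cg(P)\simeq Map_P(M,BG)$ for the gauge group of a principal $G$-bundle $P$. It is due to Gottlieb \cite{Got} and Atiyah and Bott \cite{AB}; see \cite{DDK,BHMP} for fibrations. The proof in \cite{CJ}, extended to higher rank in \cite{CJ2}, is a reduction to this prototype. One replaces the monoid $GL_1(E)$ by a group acting on a model of the fiber, and recovers $\ce$ as an associated bundle. That recovery is the substance of Lind's classification theorem \cite{Lind}.

There is a second route. If a line bundle is \emph{defined} to be a functor from $M$ to the $\infty$-groupoid of $E$-lines, as in \cite{ABGHR}, the statement becomes formal. The work then lies in comparing spectra over $M$ with such functors, by straightening \cite[Appendix B]{ABG} or by Morita theory \cite{LM}. Both routes classify all bundles in order to find the automorphisms of one.

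Our argument looks only at $\ce$ and the trivial bundle. For each $x\in M$, let $\cc_x$ be the category whose two objects are $E$ and $\ce_x$ and whose morphisms are the equivalences. The classifying spaces $B\cc_x$ form a family over $M$. The first object shows that this family is trivial, with fiber $BGL_1(E)$. The second object gives a section of it, and hence a map $f:M\to BGL_1(E)$. The loops in $B\cc_x$ at the second object are the automorphisms of $\ce_x$. Thus
$$hAut(\ce_x)\simeq \Omega_{f(x)}BGL_1(E),$$
and Theorem \ref{main} follows on taking sections. The one substantial input is the classical equivalence $G\simeq\Omega BG$ for a group-like monoid, in its form for categories.

The same argument proves the theorem of Gottlieb and Atiyah--Bott, and it is natural. This gives the application to string topology in \cite[Corollary 4 and Proposition 5]{CJ}. For a principal $G$-bundle $P\to M$, let $\cs(P)$ be the ring spectrum of derived sections of $\Sigma^\infty_M(P^{Ad}_+)$. This is the definition adopted in \cite[\S1]{CJ}, where for a closed manifold it is identified with $(P^{Ad})^{-TM}$ by duality. Let $\iota:G\to GL_1(\Sigma^\infty(G_+))$ be given by left translation.

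\begin{corollary}\label{string}
There are equivalences of group-like $A_\infty$-spaces
$$GL_1(\cs(P))\simeq hAut(\Sigma^\infty_M(P_+))\simeq\Omega Map_P(M,BGL_1(\Sigma^\infty(G_+))),$$
where the component is that of $B\iota$ composed with the classifying map of $P$. The stabilization map $B\cg(P)\to BGL_1(\cs(P))$ corresponds to composition with $B\iota$.
\end{corollary}

The ideas in the proof have precedents. Fiberwise classifying spaces were applied to gauge groups by Crabb and Sutherland \cite{CS}. The multiplicative comparison of an adjoint bundle with the free loop fibration of $BG$ is treated in \cite{CS,KSS,Tsu}. The category $\cc_x$ is a homotopical version of the groupoid of a bitorsor, familiar from nonabelian cohomology \cite{Breen}, and the bundle of frames that occurs in it is the one used by Lind. What we add is the observation that this category proves Theorem \ref{main} directly, with no group and no universal bundle.

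In Section 1 we fix models and prove three standard lemmas. Section 2 contains the proof of Theorem \ref{main}, and Section 3 that of Corollary \ref{string}.

\section{Parameterized spectra and classifying spaces}

In this section we make the terms of Theorem \ref{main} precise. From now on ``space'' means simplicial set. We replace $M$ by $X=\Sing(M)$, although any nonempty space $X$ will do, and we write $\Gamma(Y)$ for the space of sections of $Y\to X$.

We use the following elementary facts \cite{GJ}. The model category of spaces is proper. The diagonal of a levelwise weak equivalence is a weak equivalence. A map of Kan fibrations over $X$ that is a weak equivalence on each fiber is a fiber homotopy equivalence, and so induces an equivalence of section spaces.

\medskip
Let $E$ be a symmetric ring spectrum. An \emph{$E$-module over $X$} is a symmetric spectrum $\ce=\{\ce_n\}$ of retractive spaces over $X$ with a fiberwise right action of $E$; see \cite{BM,HSS} for foundations. These modules have a simplicial \emph{level} model structure, obtained by transfer \cite[Theorem 11.3.2]{Hir}, in which weak equivalences and fibrations are detected on the spaces $\ce_n$. The cofibrations are generated by the maps $D_n\wedge A_+\to D_n\wedge A'_+$. Here $D_n$ is the free $E$-module on a generator in level $n$, $A\subset A'$ is an inclusion of spaces over $X$, and $A_+=A\sqcup X$.

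Pullback of spaces preserves colimits and inclusions, so pullback of modules preserves cofibrant objects. Moreover, for cofibrant $\ce$ and $K\subset L$ over $X$,
\begin{equation}\label{cof}
\ce\wedge_X K_+\longrightarrow\ce\wedge_X L_+\quad\text{is a cofibration.}
\end{equation}
Indeed, induction over the cells of $\ce$ reduces this to the fact that $(A\times_XL)\cup(A'\times_XK)\to A'\times_XL$ is an inclusion.

Call $\ce$ \emph{fibrant} if each $\ce_n\to X$ is a Kan fibration and each fiber $\ce_x$ is an $\Omega$-spectrum. A \emph{bundle} is a module that is cofibrant and fibrant. As usual, any parameterized module is replaced by a stably equivalent bundle before its automorphisms are formed. Between fibrant modules, stable and level equivalences coincide, and we simply call them equivalences.

Let $Hom_X(\ce,\ce')$ be the space over $X$ whose simplices over $\sigma:\Delta^k\to X$ are the module maps $\sigma^*\ce\to\sigma^*\ce'$. A lift of $K\to X$ to this space is a map $\ce\wedge_XK_+\to\ce'$. In particular, its fiber at $x$ is the space of module maps $\ce_x\to\ce'_x$, and its space of sections is the space of module maps $\ce\to\ce'$.

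\begin{lemma}\label{hom}
If $\ce$ is a bundle and $\ce'$ is fibrant, then $Hom_X(\ce,\ce')\to X$ is a Kan fibration. The equivalences form a union of components $Eq_X(\ce,\ce')$, which is therefore also a Kan fibration over $X$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Delta^k\to X$ be a horn. In level $n$ we have $\ce_n\wedge_XK_+=(\ce_n\times_XK)\cup_KX$. Since $\ce_n\to X$ is a Kan fibration, $\ce_n\times_X\Lambda\to\ce_n\times_X\Delta^k$ is a weak equivalence. By the gluing lemma and (\ref{cof}), the map $\ce\wedge_X\Lambda_+\to\ce\wedge_X\Delta^k_+$ is a trivial cofibration in the level structure. Maps to $\ce'$ therefore extend along it, which is the Kan condition.

For a fibrant module over $\Delta^k$, the inclusion of the fiber at any vertex is a level equivalence. So a simplex of $Hom_X(\ce,\ce')$ is an equivalence if and only if any one of its vertices is.
\end{proof}

The fiberwise endomorphism spectrum $End_X(\ce)$ of a bundle has $n$-th space $Hom_X(\ce,\mathrm{sh}^n\ce)$, where $\mathrm{sh}$ is the shift. It is fibrant by Lemma \ref{hom}, since the fiber $\ce_x$ is cofibrant and fibrant. Hence $End(\ce)=\Gamma(End_X(\ce))$ is an $\Omega$-spectrum whose zeroth space is the monoid of module maps $\ce\to\ce$. By Whitehead's theorem, the homotopy invertible maps are exactly the equivalences. Thus
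\begin{equation}\label{haut}
hAut(\ce)=GL_1(End(\ce))=\Gamma(Eq_X(\ce,\ce)).
\end{equation}
When $X$ is a point and $F$ is a cofibrant and fibrant replacement of the module $E$, the monoid $hAut(F)$ is the usual strict model of $GL_1(E)$ \cite{ABGHR,Lind}.

\medskip
We also need two facts about classifying spaces. For a simplicial category $C$, we let $BC$ be the diagonal of its nerve $N_\bullet C$. Loop spaces of spaces that are not Kan complexes are formed after geometric realization.

\begin{lemma}\label{fibers}
Let $Y_\bullet$ be a simplicial object in spaces over $X$, with each $Y_n\to X$ a Kan fibration. Then the fibers of $\mathrm{diag}\,Y_\bullet\to X$ are weakly equivalent, by the natural maps, to its homotopy fibers.
\end{lemma}

\begin{proof}
Factor a vertex $x:*\to X$ as a weak equivalence $*\to\Pi$ followed by a Kan fibration $\Pi\to X$. Each map $(Y_n)_x\to Y_n\times_X\Pi$ is a weak equivalence, by properness. Hence so is the map of diagonals $(\mathrm{diag}\,Y_\bullet)_x\to(\mathrm{diag}\,Y_\bullet)\times_X\Pi$, whose target is the homotopy fiber.
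\end{proof}

\begin{lemma}\label{loops}
Let $C$ be a simplicial category such that $\pi_0C$ is a connected groupoid. For every object $a$, the natural maps $C(a,a)\to\Omega_aBC$ and $B(C(a,a))\to BC$ are weak equivalences.
\end{lemma}

\begin{proof}
We recall the classical argument. It uses \cite[Proposition 1.6]{Seg}: if $Y_\bullet\to N_\bullet$ is a map of simplicial spaces for which every simplicial operator gives a homotopy cartesian square, then $Y_0$ is the homotopy pullback of $N_0\to\mathrm{diag}\,N_\bullet\leftarrow\mathrm{diag}\,Y_\bullet$.

Let $Y_n$ be the space of strings $a\to c_0\to\cdots\to c_n$, and map it to $N_nC$ by forgetting the first arrow. On each summand this is a projection with fiber $C(a,c_0)$. Simplicial operators act on these fibers by composition with morphisms of $C$, hence by weak equivalences. So $C(a,a)$ is the homotopy fiber of $\mathrm{diag}\,Y_\bullet\to BC$ at $a$. An extra degeneracy contracts $\mathrm{diag}\,Y_\bullet$ to $id_a$, moving each $\gamma\in C(a,a)$ along a path that covers the edge $\gamma$ of $BC$. This proves the first claim.

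Applying the first claim also to the monoid $C(a,a)$, we see that $B(C(a,a))\to BC$ is a map of connected spaces that induces a weak equivalence of loop spaces.
\end{proof}

\section{The homotopy type of the automorphism monoid}

In this section we prove Theorem \ref{main}. The proof depends only on the following structure.

\begin{definition}\label{framed}
Let $G$ be a simplicial monoid. A \emph{$G$-framed category} $\cc$ over $X$ consists of Kan fibrations $\cc(a,b)\to X$, for $a,b\in\{0,1\}$, with an associative and unital composition over $X$, such that
\begin{enumerate}
\item $\cc(0,0)=X\times G$ as monoids over $X$, and
\item for each vertex $x$, the fiber $\cc_x$ is a simplicial category for which $\pi_0\cc_x$ is a connected groupoid.
\end{enumerate}
\end{definition}

Suppose that $\ce$ is a bundle whose fibers are equivalent to a cofibrant and fibrant module $F$. Put
\begin{equation}\label{example}
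\ce^0=X\times F,\qquad \ce^1=\ce,\qquad \cc(a,b)=Eq_X(\ce^a,\ce^b).
\end{equation}
By Lemma \ref{hom} and Whitehead's theorem, this is an $hAut(F)$-framed category.

The classifying map is defined in the usual way, through the frames $\Fr=\cc(0,1)$. Let $T$ be the translation category of the right action of $G$ on $\Fr$. Its space of objects is $\Fr$, and it has a morphism $g:pg\to p$ for each pair $(p,g)$. Its classifying space is the Borel construction $\Fr_{hG}$, which has projections
$$X\xleftarrow{\ \pi\ }\Fr_{hG}\xr{\ q\ }BG.$$
Any frame at $x$ gives an equivariant weak equivalence $G\to\Fr_x$. So the fibers of $\pi$ are contractible, and $\pi$ is a weak equivalence by Lemma \ref{fibers}. Let $Z=\Sing|BG|$, a Kan complex equivalent to $BG$. As always, $Map(X,BG)$ means $Map(X,Z)$. A map $f:X\to Z$ is a \emph{classifying map} if $f\pi\simeq q$. In the example (\ref{example}) this is the classifying map of $\ce$, as in \cite{Lind}.

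\begin{theorem}\label{general}
Let $\cc$ be a $G$-framed category over $X$, and put $\ca=\cc(1,1)$ and $H=\Gamma(\ca)$. Then $H$ is group-like, and there are a classifying map $f$ and a based weak equivalence
$$\Phi:BH\xr{\simeq}Map_f(X,BG).$$
\end{theorem}

\begin{proof}
Let $B_X\cc$ be the diagonal of the fiberwise nerve
$$[n]\longmapsto\coprod_{a_0,\dots,a_n}\cc(a_0,a_1)\times_X\cdots\times_X\cc(a_{n-1},a_n).$$
The object $0$ gives an inclusion $j:X\times BG\to B_X\cc$, and the object $1$ gives a section $s:X\to B_X\cc$.

\medskip
\noindent\emph{Step 1: trivialize at the object $0$.} By Lemma \ref{fibers}, the map induced by $j$ on homotopy fibers over $x$ is $BG\to B\cc_x$. This is a weak equivalence by Lemma \ref{loops}. So $j$ is a trivial cofibration, and the projection $X\times BG\to Z$ extends to a map
$$r:B_X\cc\longrightarrow Z.$$
Each restriction $r_x:B\cc_x\to Z$ is a weak equivalence, since its restriction to $BG$ is one. Put $f=rs$. Evaluation $X\times H\to\ca$ is a map of monoids over $X$, and we define $\Phi$ to be the adjoint of
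$$X\times BH\longrightarrow B_X\cc\xr{\ r\ }Z.$$
It takes the basepoint of $BH$ to $f$.

\medskip
\noindent\emph{Step 2: loop at the object $1$.} Let $LZ\to Z$ be the free loop fibration. The edges of the nerve give a map $\Delta^1\times\ca\to B_X\cc$ whose two ends lie on the section $s$. Composing it with $r$ and taking the adjoint gives a map of Kan fibrations over $X$,
$$\lambda:\ca\longrightarrow f^*LZ.$$
On the fiber at $x$ this is the composite
$$\cc_x(1,1)\longrightarrow\Omega_1B\cc_x\xr{\Omega r_x}\Omega_{f(x)}Z,$$
which is a weak equivalence by Lemma \ref{loops} and Step 1. Hence $\lambda$ induces a weak equivalence of section spaces,
$$H=\Gamma(\ca)\xr{\simeq}\Gamma(f^*LZ)=\Omega_fMap(X,Z).$$
By construction this map is the natural map $H\to\Omega BH$ followed by $\Omega\Phi$. It is thus multiplicative on $\pi_0$, so $H$ is group-like, and $H\to\Omega BH$ is a weak equivalence by Lemma \ref{loops}. Therefore $\Omega\Phi$ is a weak equivalence. Since $BH$ is connected, $\Phi$ is a weak equivalence onto the component of $f$.

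\medskip
\noindent\emph{Step 3: identify the component.} There are two functors $T\to\cc$ over $X$. The first sends every object to $0$ and the morphism $g:pg\to p$ to $g$. The second is constant at $1$. The frames $p:0\to1$ themselves form a natural transformation from the first to the second. It gives a homotopy $\Fr_{hG}\times\Delta^1\to B_X\cc$ from $j\circ(\pi,q)$ to $s\pi$. Composing with $r$ shows that $q\simeq f\pi$, so $f$ is a classifying map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to the category (\ref{example}). Then $H=hAut(\ce)$ by (\ref{haut}), and $G=hAut(F)$, which is $GL_1(E)$ for a line bundle. The map $\Phi$ is the first equivalence. The second is the standard $A_\infty$-equivalence $H\to\Omega BH$ followed by the loop map $\Omega\Phi$.
\end{proof}

\noindent\textbf{Note.} The model of spectra served only to supply the four fibrations in (\ref{example}) and their composition. If these are given as Serre fibrations of topological spaces over $M$, in the manner of \cite{CJ}, one applies $\Sing$ and uses Theorem \ref{general} unchanged. This functor preserves fiber products and turns Serre fibrations into Kan fibrations. Since $|\Sing(M)|\to M$ is a homotopy equivalence, it changes the monoid of sections only by a multiplicative weak equivalence.

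\section{The gauge group and the string topology spectrum}

We end by deducing Corollary \ref{string}. The first point is that $\Phi$ is natural.

\begin{lemma}\label{natural}
Let $\cc$ be $G$-framed and $\cc'$ be $G'$-framed. Let $\theta:\cc\to\cc'$ be a functor over $X$ that is the identity on objects and is given on $\cc(0,0)$ by a homomorphism $\iota:G\to G'$. Then $\Phi'\circ B\Gamma(\theta)\simeq(B\iota)_*\circ\Phi$. In particular $f'\simeq B\iota\circ f$.
\end{lemma}

\begin{proof}
The maps $r'\circ B_X\theta$ and $B\iota\circ r$ from $B_X\cc$ to $Z'$ agree on $X\times BG$. They are homotopic because $j$ is a trivial cofibration and $Z'$ is a Kan complex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{string}]
After applying $\Sing$, we have a simplicial group $G$ and a principal $G$-bundle $P\to X$. The fiberwise isomorphisms between $X\times G$ and $P$ form a $G$-framed category $\cc$ with $\cc(0,1)=P$ and $\cc(1,1)=P^{Ad}$. For this category Theorem \ref{general} is the equivalence $B\cg(P)\simeq Map_P(X,BG)$.

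Put $E=\Sigma^\infty(G_+)$, and choose a stable trivial cofibration of $(E,E)$-bimodules $E\to F$ with $F$ fibrant. A bimodule cell is the smash product of $G_+$ with a right module cell, so $F$ is cofibrant as a right module. The left action gives $\iota:G\to hAut(F)=GL_1(E)$. Set $\ce=P\times_GF$. This module is trivial over each simplex of $X$, with fiber $F$, so it is fibrant. It is cofibrant by induction over the skeleta of $X$, using (\ref{cof}) for $X\times F$. Hence $\ce$ is a bundle equivalent to $P\times_GE=\Sigma^\infty_X(P_+)$.

The left action also gives a ring map $E\to End(F)$, which is equivariant for conjugation by $G$. Restriction along $E\to F$ is an equivalence from $End(F)$ to $F$, and the composite $E\to End(F)\to F$ is the chosen stable equivalence. So the ring map is a stable equivalence. Passing to associated bundles gives a stable equivalence of fiberwise ring spectra
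$$\Sigma^\infty_X(P^{Ad}_+)\longrightarrow P\times_GEnd(F)=End_X(\ce).$$
The target is fibrant, so $End(\ce)$ is the derived section spectrum $\cs(P)$. Thus $GL_1(\cs(P))\simeq hAut(\ce)$, and Theorem \ref{main} applies.

Finally, $(-)\times_GF$ is a functor from $\cc$ to the category (\ref{example}). It is $\iota$ at the object $0$, and on sections at the object $1$ it is the stabilization map $\cg(P)\to hAut(\ce)$. Lemma \ref{natural} now identifies both the component and the map of classifying spaces.
\end{proof}

\end{document}
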